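\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,url,hyperref}

\title{Interior-Boundary Conditions for the Dirac--Coulomb Equation at Arbitrary Coupling and Particle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\vx}{\boldsymbol{x}}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
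\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Henheik and Tumulka used an interior-boundary condition (IBC) to construct a self-adjoint Hamiltonian for the creation of a single Dirac particle at a point source with Coulomb potential $q/|\vx|$, where $\sqrt3/2<|q|<1$. They expected that the same can be done for $|q|\geq1$ and for more particles. We decide both questions, for all $|q|>\sqrt3/2$, all maximal particle numbers $N\leq\infty$, both statistics, and all IBCs of their family. The Hamiltonian exists in all cases but one: for fermions with $N\geq2$, the IBC that prescribes the leading singularity of the wave function admits a Hamiltonian if and only if $|q|>\sqrt{15}/4$. The obstruction is the emission, at an infinite rate, of pairs of particles with opposite energies. Corresponding results hold in higher angular momentum channels and for fermion sources with internal states.

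\medskip
\noindent Key words: Dirac--Coulomb operator; particle creation; Fock space; self-adjointness; ultraviolet renormalization.
\end{abstract}

\section{Introduction}

Interior-boundary conditions (IBCs) \cite{TT} allow one to write down Hamiltonians for emission and absorption at a point source without an ultraviolet cut-off. The wave function has a sector $\psi^{(n)}$ on $\Q_1^n$, where $\Q_1=\RRR^3\setminus\{0\}$, for each particle number $n\leq N$. The IBC ties the singularity of $\psi^{(n+1)}$, as one particle approaches the source, to $\psi^{(n)}$. For the Laplacian this gives a self-adjoint Hamiltonian on the whole Fock space \cite{LSTT}. For the Dirac--Coulomb operator
\be\label{H1}
H_1=-i\boldsymbol{\alpha}\cdot\nabla+m\beta+\frac{q}{|\vx|}\,,\qquad m\geq0,
\ee
and $N=1$, Henheik and Tumulka \cite[Thms.~4 and 6]{HT} proved that IBC Hamiltonians exist if $\sqrt3/2<|q|<1$ and do not exist if $|q|\leq\sqrt3/2$. They conjectured existence for $|q|\geq1$, and they suggested that for $N>1$ one can use the same terms in every sector \cite[Rems.~5 and 2]{HT}.

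We prove the conjecture for every $N\leq\infty$, and we determine exactly when the suggestion is correct (Theorem~\ref{thm:main}). It is always correct for bosons. For fermions it fails in one situation, namely for the IBC of \cite[Thm.~6]{HT} in the range
\be
\sqrt3/2<|q|\leq\sqrt{15}/4\,.
\ee
There it fails for every $N\geq2$, and for finite $N$ no change of the annihilation term can repair it.

Here is the heuristic reason for the new threshold. Put $B=\sqrt{1-q^2}$. For the IBC in question, the source couples to particles of energy $E$ with spectral density of order $|E|^{2B}$, for both signs of $E$. It can therefore emit a pair with energies $E$ and $-E$ at no cost. The two orders of emission have energy denominators $E$ and $-E$. Their amplitudes cancel for bosons and add up for fermions. The resulting rate $\int^\infty E^{4B-2}\,dE$ is finite just when $B<1/4$.

We now comment on earlier work. Dirac IBCs on boundaries of codimension 1 are studied in \cite{STT,LN}. For point sources in 3 dimensions, the later papers \cite{HT2,HPT} treat trajectories and the Reissner--Nordstr\"om singularity, again with $N=1$. Abstract frameworks for IBCs are given in \cite{Pos,BL}. The boundary behavior of Dirac--Coulomb wave functions is known for all $q$ \cite{CP,DR}, and with it the case $N=1$, $|q|\geq1$ is routine. The difficulty lies in $N\geq2$: since $H_1$ is unbounded below, the energy of one particle is not controlled by the total energy. This distinguishes our problem from \cite{LSTT} and from singular spin--boson models with non-negative dispersion \cite{LL,ALLV}. Trivedi \cite{Tri} removes the cut-off for bosonic baths with two-sided spectrum when the memory kernel is a measure. For the IBC of \cite[Thm.~6]{HT} the kernel is of order $|t|^{-1-2B}$, which is more singular.

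Several ideas are borrowed. Exponential vectors are the standard tool for the van Hove model \cite{Der,LSTT}, and for truncated bosonic Fock spaces we combine them with an argument modeled on Miyadera--Voigt perturbations \cite[Sec.~III.3.c]{EN}. The spectral density is estimated by Carmona's method \cite{Car}. Our threshold is akin to the Shale--Stinespring condition \cite{SS} and to the threshold $1/4$ for the L\'evy area of fractional Brownian motion \cite{CQ,DS}; the Hurst index corresponds to $1/2-B$.

Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs.

\section{Results}\label{sec:results}

\subsection{Definition of IBC Hamiltonians}

We set $\hbar=c=1$ and $\jb{x}=(1+x^2)^{1/2}$. Inner products are antilinear in the first argument. The space $\fh=L^2(\RRR^3,\CCC^4)$ is an orthogonal sum of angular momentum channels, labeled by $m_j$ and $\kappa\in\mathbb Z\setminus\{0\}$. Each channel is identified with $L^2((0,\infty),\CCC^2)$, where $H_1$ acts as \cite[Thm.~4.14]{Tha}
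\be
\tau=\begin{pmatrix}m+q/r&-\partial_r+\kappa/r\\ \partial_r+\kappa/r&-m+q/r\end{pmatrix}.
\ee
On $C_c^\infty$, this operator fails to be essentially self-adjoint if and only if $q^2>\kappa^2-\frac14$ \cite{Wei,CP}. Such a channel exists if and only if $|q|>\sqrt3/2$. We fix one, call it $\fk$, and put
\be
T=\begin{pmatrix}-\kappa&-q\\ q&\kappa\end{pmatrix},\qquad B=\sqrt{\max(\kappa^2-q^2,0)}\in[0,\tfrac12).
\ee
Since $T^2=\kappa^2-q^2$, the matrix $r^T=e^{T\log r}$ is built from $r^{\pm B}$ if $q^2<\kappa^2$, from $1$ and $\log r$ if $q^2=\kappa^2$, and from $r^{\pm i\sqrt{q^2-\kappa^2}}$ if $q^2>\kappa^2$.

Fix $e_0,e_1\in\RRR^2$ with $\det(e_1,e_0)=1$. We say that $f\in\fh$ \emph{has boundary values} $\Gamma_0f,\Gamma_1f\in\CCC$ if its component $f(r)$ in $\fk$ satisfies
\be\label{bv}
f(r)=r^T\bigl((\Gamma_0f)\,e_0+(\Gamma_1f)\,e_1\bigr)+o(r^B)\qquad(r\searrow0).
\ee
These numbers are unique. All functions in the maximal domain of $\tau$ have boundary values. Let $h$ be a self-adjoint extension of $H_1|_{C_c^\infty(\Q_1)}$ that is given by $\Gamma_0f=0$ in $\fk$ and by any self-adjoint extension in each other channel. Let $\fd$ be the sum of $D(h)$ and the maximal domain in $\fk$.

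The IBC will prescribe $\Gamma_0$. We call it \emph{of Dirichlet type} if $Te_1=Be_1$, and \emph{exceptional} if in addition $B\geq\frac14$, that is,
\be
\kappa^2-\tfrac14<q^2\leq\kappa^2-\tfrac1{16}\,.
\ee
For $|\kappa|=1$ and $|q|<1$, the choices of $(e_0,e_1)$ give the family of IBCs in \cite[Rem.~3]{HT}. Dirichlet type means $a_2=0$ there, so that $\Gamma_0$ is a multiple of the coefficient $c_-$ of $r^{-B}$. This is the IBC of \cite[Thm.~6]{HT}.

For $0\leq N\leq\infty$ let $\Fock_N=\bigoplus_{n\leq N}S_\pm\fh^{\otimes n}$, with $S_\pm$ the (anti)symmetrizer. We write $\Num$ for the number operator, $P_{<n}$ for the projection onto fewer than $n$ particles ($P_{<\infty}=1$), $\Omega$ for the vacuum, $a(f)$ for the annihilation operators (acting on the first variable), and $L=d\Gamma(h)$. A \emph{test function} is a vector $\Phi=S_\pm(f_1\otimes\dots\otimes f_n)$ with $f_i\in D(h)$ and $0\leq n\leq N$. Let $A\Phi$ be $\sqrt n$ times the result of applying $\Gamma_1$ to the last variable of $\Phi$. For $n<N$ and $\psi\in\Fock_N$, define $\psi_\Phi\in\fh$ by
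\be
\psi_\Phi(\vx)=\sqrt{n+1}\int\Phi(X)^\dagger\,\psi^{(n+1)}(X,\vx)\,dX\,.
\ee

\begin{defn}\label{def}
Let $g\in\CCC\setminus\{0\}$. An \emph{IBC Hamiltonian} is a self-adjoint operator $H$ in $\Fock_N$ with a core $D_0$ such that for all $\psi\in D_0$ and all test functions $\Phi$:
\begin{enumerate}
\item If $n<N$, then $\psi_\Phi$ has boundary values and
\be\label{IBC}
\Gamma_0\psi_\Phi=g\ip{\Phi}{\psi}\,.
\ee
\item With the last term omitted if $n=N$,
\be\label{Hact}
\ip{\Phi}{H\psi}=\ip{L\Phi}{\psi}+g\ip{A\Phi}{\psi}+\bar g\,\Gamma_1\psi_\Phi\,.
\ee
\item If $N=\infty$, then $a(f)\psi\in D_0$ for all $f\in D(h)$.
\end{enumerate}
\end{defn}

For $f_i\in C_c^\infty(\Q_1)$ we have $A\Phi=0$. So, as distributions on $\Q_1^n$,
\[
\sqrt{n+1}\,\Gamma_0\psi^{(n+1)}=g\psi^{(n)},\qquad (H\psi)^{(n)}=\sum_{j=1}^nH_{1j}\psi^{(n)}+\bar g\sqrt{n+1}\,\Gamma_1\psi^{(n+1)}.
\]
These are the terms of \cite{HT}, applied in each sector. The middle term of \eqref{Hact} is the boundary term that the IBC produces upon integration by parts. For $N<\infty$, \eqref{Hact} implies that $H$ extends the operator $H^\circ$ that acts as $\sum_jH_{1j}$ on $S_\pm C_c^\infty(\Q_1^N)$. For $N=\infty$ there is no top sector, and condition 3 requires that removing a particle leads to an admissible state.

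\subsection{Existence of IBC Hamiltonians}

\begin{thm}\label{thm:main}
Let $q^2>\kappa^2-\frac14$, $g\neq0$, and $1\leq N\leq\infty$. If the particles are fermions, $N\geq2$, and the IBC is exceptional, then there is no IBC Hamiltonian. In every other case there is one, and it creates particles between any two consecutive sectors: it commutes with none of the $P_{<n}$ for finite $n$ with $1\leq n\leq N$.
\end{thm}

The next two theorems describe these Hamiltonians. Let $A_\Lambda$ be defined like $A$, with $\Gamma_1 1_{[-\Lambda,\Lambda]}(h)$ in place of $\Gamma_1$.

\begin{thm}\label{thm:fermi}
Consider fermions, $1\leq N\leq\infty$, and an IBC that is not exceptional. There are real numbers $e_\Lambda$ such that the operators
\be\label{cutoff}
L+gA_\Lambda^*+\bar gA_\Lambda+|g|^2e_\Lambda P_{<N}
\ee
in $\Fock_N$ converge, as $\Lambda\to\infty$, to an IBC Hamiltonian $H$ in the strong resolvent sense. If $N<\infty$, then $H$ is the only IBC Hamiltonian. In that case $D(H)$ consists of all $\psi$ that satisfy condition 1 and for which \eqref{Hact} holds with some vector of $\Fock_N$ in place of $H\psi$.
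\end{thm}

\begin{thm}\label{thm:bose}
Consider bosons, $1\leq N\leq\infty$, and any IBC. Let $D_0$ be the span of the vectors $\varepsilon(f)=(f^{\otimes n}/\sqrt{n!})_{n\leq N}$ with $f\in\fd$ and $\Gamma_0f=g$. Then
\be\label{Hbose}
H\varepsilon(f)=\bigl(a^*(H_1f)+\bar g\,\Gamma_1f\bigr)P_{<N}\,\varepsilon(f)
\ee
defines an essentially self-adjoint operator on $D_0$, and its closure is an IBC Hamiltonian.
\end{thm}

\subsection{No-Go Theorem}

For finite $N$, the negative part of Theorem~\ref{thm:main} needs no assumption on the annihilation term. In the exceptional case, let $f^-$ be the eigenvector of $T$ with eigenvalue $-B$ for which $f^--e_0\in\RRR e_1$. Then \eqref{IBC} implies
\be\label{IBC2}
\lim_{r\searrow0}r^B\psi_\Phi(r)=g\ip{\Phi}{\psi}\,f^-.
\ee

\begin{thm}\label{thm:nogo}
Consider fermions, $2\leq N<\infty$, and an exceptional IBC. Let $\psi\in\Fock_N$ be such that the distribution $\sum_jH_{1j}\psi^{(N)}$ on $\Q_1^N$ is square integrable. If \eqref{IBC2} holds for all test functions with $N-1$ or $N-2$ factors in $C_c^\infty(\Q_1)$, then $\psi^{(N-2)}=0$.
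\end{thm}

The first hypothesis holds on the domain of any symmetric extension of $H^\circ$. So no such extension that obeys the IBC is densely defined.

\subsection{Sources with Internal States}

Let the particles be fermions and let the source have state space $\CCC^d$. For a $d\times d$ matrix $\sg$ put
\be
\Hilbert=\CCC^d\otimes\Fock_\infty\,,\qquad S=\sg\otimes(-1)^{\Num}.
\ee
We consider self-adjoint $H$ such that, for all $f\in D(h)$,
\be\label{comm}
a(f)D(H)\subset D(H)\,,\qquad a(f)H-Ha(f)=a(hf)+\overline{\Gamma_1f}\,S\,.
\ee
This is the IBC in the Heisenberg picture. For $\chi,\psi\in D(H)$, it says that $\vx\mapsto\ip{\chi}{a(\vx)\psi}$ evolves by the Dirac equation away from the source and has the boundary value $\Gamma_0=\ip{\chi}{S\psi}$.

\begin{thm}\label{thm:source}
A self-adjoint operator satisfying \eqref{comm} exists if and only if the IBC is not exceptional or $\sg^2=0$.
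\end{thm}

The condition $\sg^2=0$ means that the source cannot emit twice in a row. This explains why the threshold is invisible for $N=1$.

\begin{rmk}
Relation \eqref{comm} holds in any strong resolvent limit of the cut-off Hamiltonians \eqref{HLambda} below, even if arbitrary Hermitian $d\times d$ matrices are added as counterterms. So if the IBC is exceptional and $\sg^2\neq0$, no such renormalization yields a self-adjoint limit.
\end{rmk}

\begin{rmk}
We claim uniqueness only for fermions with $N<\infty$. For $N=\infty$, our proof of non-existence uses condition 3. As in \cite{HT}, only one channel is coupled to the source, and the negative energy states are not filled.
\end{rmk}

\section{Proofs}\label{sec:proofs}

We write $X\asymp Y$ if $X/Y$ is bounded above and below by positive constants.

\subsection{One-Particle Estimates}

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and, in $\fk$, $\beta=\mathrm{diag}(1,-1)$. The equation $(\tau-z)u=F$ reads
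\be\label{ODE}
u'=r^{-1}Tu+J(z-m\beta)u+JF\,.
\ee
For $B<B'<\frac12$ we have $\|r^T\|\leq C\max(r,1/r)^{B'}$. So if $u,\tau u\in L^2$, variation of constants and the Cauchy--Schwarz inequality give $u(r)=r^Tc+o(r^{1/2})$ with $c\in\CCC^2$. Every $c$ occurs. Since $\det r^T=1$, integration by parts yields
\be\label{Green}
\ip{f}{H_1u}-\ip{H_1f}{u}=\overline{\Gamma_1f}\,\Gamma_0u-\overline{\Gamma_0f}\,\Gamma_1u\qquad(f,u\in\fd).
\ee
In particular, the closure of $\tau|_{C_c^\infty}$ is given by $\Gamma_0=\Gamma_1=0$.

Let $Y_z(r)=r^T+o(r^{1/2})$ be the fundamental matrix of $\tau u=zu$, and put $\phi_z=Y_ze_1$. We use Weyl--Titchmarsh theory for an operator that is limit circle at $0$ and limit point at $\infty$ \cite{Wei,BEKT}. For $z\notin\RRR$ there is a unique $M(z)$ with $G_z=Y_z(e_0+M(z)e_1)\in L^2$. There are $c_0\in\RRR$ and a measure $\mu$ with $\int\jb{E}^{-2}d\mu<\infty$ such that
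\be\label{M}
M(z)=c_0+\int\Bigl(\frac1{z-E}+\frac{E}{1+E^2}\Bigr)d\mu(E)\,.
\ee
The map $f\mapsto\hat f(E)=\int\phi_E(r)\cdot f(r)\,dr$ is unitary from $\fk$ onto $L^2(\mu)$. It turns $h$ into multiplication by $E$, and its inverse is $f=\int\hat f(E)\phi_E\,d\mu$. Moreover,
\be
\hat G_z(E)=\frac1{z-E}\,,\qquad \Gamma_1f=\int\hat f\,d\mu\quad(f\in D(h)),
\ee
where $\hat f$ always refers to the component in $\fk$. We define
\be
e_\Lambda=c_0+\int_{[-\Lambda,\Lambda]}\frac{E\,d\mu(E)}{1+E^2}\,.
\ee
Let $\nu_0=B$ for IBCs of Dirichlet type and $\nu_0=0$ otherwise. Thus the IBC is exceptional if and only if $\nu_0\geq\frac14$.

\begin{lem}\label{lem:spec}
Let $E_0=2m+2$.
\begin{enumerate}
\item[(a)] On $|E|>E_0$ we have $d\mu=w\,dE$ with $w\leq C|E|^{2\nu_0}$. For Dirichlet type, $w\asymp|E|^{2B}$.
\item[(b)] There is a locally bounded function $W\geq c>0$, with $W(E)\to\infty$ as $|E|\to\infty$, such that
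\[
Ww\leq C|E|^{2\nu_0}\log|E|\,,\qquad W^2w\leq C|E|^{2B}\log^2|E|\qquad(|E|>E_0)
\]
and the following holds. If $u\in\fh$ and $\hat u=\gamma/(z-E)+\rho$ with $\int|\rho|W\,d\mu<\infty$, then $u$ has the boundary values $\Gamma_0u=\gamma$ and $\Gamma_1u=\gamma M(z)+\int\rho\,d\mu$.
\item[(c)] For Dirichlet type and $m=0$, the functions $\phi_{\pm1}$ are bounded. For $\pm E>E_0$, we then have $\phi_E(r)=|E|^{-B}\phi_{\pm1}(|E|r)$ and $w=w_\pm|E|^{2B}$ with constants $w_\pm>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\pm E>E_0$, scaling gives $Y_E(r)=\tilde Y(|E|r)\,|E|^{-T}$. Here $\tilde Y$ is the fundamental matrix for energy $\pm1$ and mass $\tilde m=m/|E|\leq\frac12$. It solves
\[
\tilde Y(s)=s^T+\int_0^s(s/t)^TJ(\pm1-\tilde m\beta)\tilde Y(t)\,dt\,.
\]
Since $2B'<1$, iteration gives $\|\tilde Y(s)-s^T\|\leq Cs^{1-B'}$ for $s\leq1$. Likewise, $\|Y_E(r)-r^T\|\leq Cr^{1-B'}$ for $|E|\leq E_0$ and $r\leq1$.

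For large $s$, write the scaled equation as $y'=J\mathcal A(s)y$ with the symmetric matrix $\mathcal A=\pm1-\tilde m\beta-JT/s$. For $s\geq4(|q|+|\kappa|)$ we have $\frac14\leq\pm\mathcal A\leq\frac74$. Real solutions satisfy
\[
(y\cdot\mathcal Ay)'=y\cdot\mathcal A'y=O(s^{-2})\,|y\cdot\mathcal Ay|\,.
\]
So $y\cdot\mathcal Ay$ changes by a bounded factor and has a nonzero limit if $y\neq0$. Together with Gronwall's inequality and $\det\tilde Y=1$, this shows that $\tilde Y(s)$ and its inverse are bounded for $s\geq1$, uniformly in $E$. Therefore
\be\label{phiR}
|\phi_E(R)|\asymp\zeta(E):=\bigl|\,|E|^{-T}e_1\bigr|\qquad(R\geq1,\ |E|>E_0).
\ee
For Dirichlet type, $\zeta\asymp|E|^{-B}$. Otherwise $\zeta\geq c|E|^B$. Indeed, for $q^2<\kappa^2$ the vector $e_1$ then has a component in the eigenspace of $-B$; for $q^2=\kappa^2$ the vectors $e_1$ and $Te_1$ are independent; and for $q^2>\kappa^2$ the matrix $|E|^{-T}$ is periodic in $\log|E|$.

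Now replace $\tau$ by $-J\partial_r$ on $r>R$. The new Weyl function $M_R$ is determined for $\Im z>0$ by $Y_z(R)(e_0+M_Re_1)\in\CCC\,(1,i)$. It extends continuously to $\RRR$, with $|\Im M_R(E)|=|\phi_E(R)|^{-2}$. Both $M_R(z)$ and $M(z)$ lie in the Weyl disk at $R$, so $M_R\to M$. Hence $\mu$ is the vague limit of $\pi^{-1}|\phi_E(R)|^{-2}dE$, and $w\asymp\zeta^{-2}$ by \eqref{phiR}. This proves (a). It also proves (c), because for $m=0$ we have $\mathcal A\to\pm1$, so that $|\phi_{\pm1}(s)|$ has a positive limit.

For (b), put $W=|E|^B\zeta(E)\log|E|$ for $|E|>E_0$ and $W=1$ elsewhere. The bounds on $W$ follow from those on $\zeta$. We have $\|\tilde Y(s)-s^T\|\leq Cs^B\log(2+s)$ for all $s>0$, and thus
\[
r^{-B}|\phi_E(r)-r^Te_1|\leq CW(E)\qquad(r\leq1,\ E\in\RRR).
\]
The left side tends to $0$ as $r\searrow0$ for each $E$. Apply dominated convergence to $u(r)-\gamma G_z(r)=\int\rho(E)\phi_E(r)\,d\mu$.
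\end{proof}

We also need an elementary bound. If a measure $\mu'$ satisfies $\mu'([E,E+1])\leq C\jb{E}^{2b}$ with $0\leq b<\frac12$, then for every $b'>b$
\be\label{integral}
\int\frac{d\mu'(E)}{\jb{E-x}^2}+\int\frac{\jb{x}\,d\mu'(E)}{\jb{E}\jb{E-x}}\leq C\jb{x}^{2b'}.
\ee
To see this, split the integrals at $|E|=|x|/2$ and $|E|=2|x|$.

\subsection{Fermions}

Throughout, $S$ anticommutes with $a(f)$ and $a^*(f)$, and it commutes with $L$ and $\Num$. Let $\Hilbert_1=D(\Num^{1/2})\subset\Hilbert$, with norm $\|\psi\|_1=\|(\Num+1)^{1/2}\psi\|$. For bounded $I\subset\RRR$ let $v_I\in\fk$ have $\hat v_I=1_I$, and put $v_\Lambda=v_{[-\Lambda,\Lambda]}$. Define
\be\label{HLambda}
H_\Lambda=L+a^*(v_\Lambda)S+S^*a(v_\Lambda)+e_\Lambda S^*S\,.
\ee
This is a bounded perturbation of $L$. It satisfies \eqref{comm} with $\Gamma_1f$ replaced by $\int_I\hat f\,d\mu$, where $I=[-\Lambda,\Lambda]$. We call this relation $\eqref{comm}_I$. The operator $L$ satisfies $\eqref{comm}_\emptyset$.

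We say that $a(E)\psi$ \emph{exists} on a set $K\subset\RRR$ if there is a function $E\mapsto a(E)\psi$ in $L^2(K,\mu;\Hilbert)$ such that $a(f)\psi=\int\overline{\hat f(E)}\,a(E)\psi\,d\mu$ whenever $f\in\fk$ and $\hat f$ vanishes outside $K$. For $\psi\in\Hilbert_1$ it exists on $\RRR$, and $\int\|a(E)\psi\|^2d\mu\leq\|\Num^{1/2}\psi\|^2$.

\begin{lem}\label{lem:pull}
Let $H$ be self-adjoint and satisfy $\eqref{comm}_I$. Put $U(t)=e^{-itH}$ and $R(z)=(H-z)^{-1}$ for $\Im z>0$. If $a(E)\psi$ exists on a bounded set, then on this set
\begin{align}
a(E)U(t)\psi&=e^{-iEt}U(t)\Bigl[a(E)\psi-i1_I(E)\int_0^te^{iEs}U(s)^*SU(s)\psi\,ds\Bigr],\label{pullt}\\
a(E)R(z)\psi&=R(z-E)\bigl[a(E)\psi-1_I(E)\,SR(z)\psi\bigr].\label{pullz}
\end{align}
For $f\in D(h)$ orthogonal to $\fk$, $a(f)U(t)=U(t)a(e^{ith}f)$.
\end{lem}

\begin{proof}
Put $f_s=e^{i(t-s)h}f$. As a form on $D(H)$, the $s$-derivative of $U(s)^*a(f_s)U(s)$ equals $-i\int_I\overline{\hat f_s}\,d\mu\;U(s)^*SU(s)$. Integration gives \eqref{pullt} and the last statement. Equation \eqref{pullz} follows from $R(z)=i\int_0^\infty e^{izt}U(t)\,dt$.
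\end{proof}

\begin{lem}\label{lem:remove}
Let $\psi,\eta\in\Fock_N$ satisfy conditions 1 and 2 with $\eta$ in place of $H\psi$, and let $f\in D(h)$. Then the two vectors
\[
a(f)\psi\,,\qquad a(f)\eta-a(hf)\psi-g\,\overline{\Gamma_1f}\,(-1)^\Num P_{<N}\psi
\]
satisfy them in $\Fock_{N-1}$ (where $\infty-1=\infty$).
\end{lem}

\begin{proof}
Use the test function $a^*(f)\Phi$ and the identities $\psi_{a^*(f)\Phi}=(a(f)\psi)_\Phi$, $[L,a^*(f)]\Phi=a^*(hf)\Phi$, and $[A,a^*(f)]\Phi=\Gamma_1f\,(-1)^\Num\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fermi}]
In Steps 1--4 the matrix $\sg$ is arbitrary. Since the IBC is not exceptional, we can fix $\nu$ with $\nu_0<\nu<\min(\frac14,\frac12-B)$. Put
\[
\theta=\tfrac12-\nu>\max(\nu,B)\,,\qquad \epsilon=(\nu-\nu_0)/2\,.
\]
Constants will not depend on the cut-offs.

\emph{Step 1: Comparison of two evolutions.} Let $0<t\leq1$. For $F:[0,t]\to\Hilbert$, extended by zero, put $\tilde F(E)=\int e^{iEs}F(s)\,ds$ and $\|F\|_\nu^2=\int\jb{E}^{2\nu}\|\tilde F(E)\|^2dE$. Let $[F]$ be the $\theta$-H\"older seminorm on $[0,t]$. Then
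\be\label{Sob}
\|F\|_\nu\leq Ct^\theta\bigl(\|F(0)\|+t^\theta[F]\bigr).
\ee
Indeed, $\|F\|_\nu^2\asymp\|F\|_{L^2}^2+\iint\|F(s)-F(s')\|^2|s-s'|^{-1-2\nu}ds\,ds'$. The region where both variables lie in $[0,t]$ contributes at most $Ct^{4\theta}[F]^2$, because $\theta>\nu$. The rest contributes at most $Ct^{2\theta}\sup\|F\|^2$. The right side of \eqref{Sob} also bounds $\|e^{\pm s}F\|_\nu$.

Let $(K_1,K_2)$ be either $(L,H_\Lambda)$ or $(H_\Lambda,H_{\Lambda'})$ with $\Lambda<\Lambda'$. Then
\[
K_2-K_1=a^*(v_I)S+S^*a(v_I)+e_IS^*S\,.
\]
In the first case $I=[-\Lambda,\Lambda]$ and $e_I=e_\Lambda$. In the second, $I=\{\Lambda<|E|\leq\Lambda'\}$ and $e_I=e_{\Lambda'}-e_\Lambda$. Put $\delta=\jb{\mathrm{dist}(0,I)}^{-\epsilon}$ and $M_I(z)=e_I+\int_I(z-E)^{-1}d\mu$. We have
\be\label{muI}
\int_I\|\tilde F\|^2d\mu\leq C\delta^2\|F\|_\nu^2\,,\qquad |M_I(x+i)|\leq C\delta^2\jb{x}^{2\nu}.
\ee
The first bound follows from Lemma~\ref{lem:spec}(a); on $|E|\leq E_0$ use $\sup\|\tilde F\|\leq\|F\|_{L^2}$. The second follows from \eqref{integral} with $\mu'=\jb{E}^{2\epsilon}\mu$, since
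\[
\Bigl|\frac1{x+i-E}+\frac{E}{1+E^2}\Bigr|\leq\frac{C\jb{x}}{\jb{E}\jb{E-x}}\,.
\]

Let $\psi\in\Hilbert_1$, $V_j(s)=e^{-isK_j}$, and
\[
F_{jk}(s)=V_j(s)^*SV_k(s)\psi\,,\qquad \xi(s)=a(e^{ish}v_I)\psi\,,\qquad k_I(s)=\int_Ie^{-iEs}d\mu\,.
\]
By \eqref{pullt},
\[
a(v_I)V_1(s)\psi=V_1(s)\xi(s)\,,\quad a(v_I)V_2(s)\psi=V_2(s)\Bigl[\xi(s)-i\int_0^sk_I(s-s')F_{22}(s')\,ds'\Bigr].
\]
So Duhamel's formula gives
\begin{align*}
i\ip{\psi}{(V_1(t)^*V_2(t)-1)\psi}&=\int_0^t\bigl(\ip{\xi}{F_{12}}+\ip{F_{21}}{\xi}\bigr)ds+Z\,,\\
Z&=\int_0^t\Bigl\langle F_{21}(s),\,e_IF_{22}(s)-i\int_0^sk_I(s-s')F_{22}(s')\,ds'\Bigr\rangle ds\,.
\end{align*}
The imaginary part of the left side is $-\frac12\|(V_2(t)-V_1(t))\psi\|^2$. That of the first term on the right is the imaginary part of
\[
\int_0^t\ip{\xi}{F_{12}-F_{21}}\,ds=\int_I\ip{a(E)\psi}{\tilde F_{12}(E)-\tilde F_{21}(E)}\,d\mu\,.
\]
Note that $F_{12}-F_{21}$ vanishes at $s=0$. Next, by Plancherel's theorem,
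\[
Z=\frac1{2\pi}\int M_I(x+i)\,\bigl\langle\widetilde{e^sF_{21}}(x),\widetilde{e^{-s}F_{22}}(x)\bigr\rangle\,dx\,.
\]
With $X=\max_{j,k}[F_{jk}]$, we obtain from \eqref{Sob} and \eqref{muI} that
\be\label{compare}
\|(V_2(t)-V_1(t))\psi\|^2\leq C\delta\,t^{2\theta}\Bigl(\|\psi\|_1X+(\|\psi\|+t^\theta X)^2\Bigr).
\ee

\emph{Step 2: Uniform bounds.} Let $U_\Lambda(s)=e^{-isH_\Lambda}$ and
\[
p_0(t)=\sup_{0<s\leq t}s^{-\theta}\|U_\Lambda(s)-e^{-isL}\|_{\Hilbert_1\to\Hilbert}\,,\qquad p_1(t)=\sup_{0\leq s\leq t}\|U_\Lambda(s)\|_{\Hilbert_1\to\Hilbert_1}\,.
\]
For fixed $\Lambda$, the operator $H_\Lambda-L$ is bounded on $\Hilbert$ and on $\Hilbert_1$. By the Dyson series, $p_0$ and $p_1$ are therefore finite and continuous, and $p_0(0+)=0$. We have
\be\label{incr}
F_{jk}(s+s')-F_{jk}(s)=V_j(s+s')^*\bigl[SV_k(s')-V_j(s')S\bigr]V_k(s)\psi\,.
\ee
Since $S$ commutes with $e^{-is'L}$, this gives $X\leq Cp_0p_1\|\psi\|_1$ for the pair $(L,H_\Lambda)$. Put $Y=t^\theta p_0p_1$. Then \eqref{compare} yields
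\[
p_0^2\leq C\bigl(p_0p_1+(1+Y)^2\bigr).
\]
Lemma~\ref{lem:pull} and Minkowski's inequality give $\|U_\Lambda(t)\psi\|_1\leq\|\psi\|_1+(\int_I\|\tilde F_{22}\|^2d\mu)^{1/2}$. Hence
\[
p_1\leq1+Ct^\theta(1+Y)\,.
\]
As long as $Y\leq1$, these two inequalities imply $p_0,p_1\leq C$, and thus $Y\leq Ct^\theta$. By continuity there is $t_0>0$, independent of $\Lambda$, such that $Y\leq1$ on $(0,t_0]$. Using the group property for large times, we conclude that
\begin{align}
\|U_\Lambda(t)-e^{-itL}\|_{\Hilbert_1\to\Hilbert}&\leq Ct^\theta\qquad(0\leq t\leq t_0),\label{Holder}\\
\|U_\Lambda(t)\|_{\Hilbert_1\to\Hilbert_1}&\leq Ce^{Ct}\qquad(t\geq0).\label{number}
\end{align}

\emph{Step 3: Removal of the cut-off.} For the pair $(H_\Lambda,H_{\Lambda'})$, \eqref{incr}--\eqref{number} give $X\leq C\|\psi\|_1$. So by \eqref{compare},
\[
\|(U_{\Lambda'}(t)-U_\Lambda(t))\psi\|^2\leq C\Lambda^{-\epsilon}\|\psi\|_1^2\qquad(0\leq t\leq t_0).
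\]
The same holds for $-t_0\leq t\leq0$, because $-H_\Lambda$ has the form \eqref{HLambda} with $h$, $S$, $c_0$ replaced by their negatives. Therefore $U_\Lambda(t)$ converges strongly, locally uniformly in $t$, to a strongly continuous unitary group $e^{-itH}$. Thus $H_\Lambda\to H=:H_\infty$ in the strong resolvent sense, and \eqref{Holder}, \eqref{number} also hold for $\Lambda=\infty$. With $R_\Lambda(z)=(H_\Lambda-z)^{-1}$, relation $\eqref{comm}_I$ is equivalent to
\[
[R_\Lambda(z),a(f)]=R_\Lambda(z)\bigl(a(hf)+\ip{f}{v_\Lambda}S\bigr)R_\Lambda(z)\,.
\]
Passing to the limit, we see that $H$ satisfies \eqref{comm}.

\emph{Step 4: Boundary values.} By \eqref{number}, we can fix $z$ with $\Im z$ so large that $R_\Lambda(z)$ is bounded on $\Hilbert_1$ uniformly in $\Lambda\leq\infty$. Then
\[
D_0:=R_\infty(z)\Hilbert_1=\{\psi\in D(H):\psi,H\psi\in\Hilbert_1\}
\]
is a core, and by \eqref{comm} it is invariant under $a(f)$ for $f\in D(h)$. Let $\eta\in\Hilbert_1$, $\psi^\Lambda=R_\Lambda(z)\eta$, and $\psi=\psi^\infty$. Let $\Phi$ be a vector of $\CCC^d$ tensored with a test function.

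By \eqref{Holder}, $\|(U_\Lambda(t)-1)\Phi\|\leq Ct^\theta$ and
\[
\|(U_\Lambda(t)-1)S\psi^\Lambda\|\leq\|[U_\Lambda(t),S]\psi^\Lambda\|+t\|S\|\,\|H_\Lambda\psi^\Lambda\|\leq Ct^\theta.
\]
For self-adjoint $K$ and $0<\sigma<1$, the spectral theorem gives
\be\label{frac}
\|\jb{K}^\sigma\chi\|^2\asymp\|\chi\|^2+\int_0^{t_0}t^{-1-2\sigma}\|(e^{-itK}-1)\chi\|^2dt\,,
\ee
with constants independent of $K$. Fix $\sigma$ with $\max(\nu,B)<\sigma<\theta$. Then $\jb{H_\Lambda}^\sigma\Phi$ and $\jb{H_\Lambda}^\sigma S\psi^\Lambda$ are bounded uniformly in $\Lambda\leq\infty$.

By \eqref{pullz}, for $|E|\leq\Lambda$,
\begin{align*}
\ip{\Phi}{a(E)\psi^\Lambda}&=\frac{\ip{\Phi}{S\psi^\Lambda}}{z-E}+\rho_\Lambda(E)\,,\\
\rho_\Lambda(E)&=\ip{R_\Lambda(\bar z-E)\Phi}{a(E)\eta}-\Bigl\langle\Phi,\Bigl(R_\Lambda(z-E)-\frac1{E-z}\Bigr)S\psi^\Lambda\Bigr\rangle.
\end{align*}
For the first term of $\rho_\Lambda$, use the Cauchy--Schwarz inequality and \eqref{integral} with $\mu'=W^2\mu$. For the second, use the spectral theorem and \eqref{integral} with $\mu'=W\mu$. By Lemma~\ref{lem:spec}(b), the result is
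\be\label{rho}
\int|\rho_\Lambda|\,W\,d\mu\leq C\|\jb{H_\Lambda}^\sigma\Phi\|\bigl(\|\eta\|_1+\|\jb{H_\Lambda}^\sigma S\psi^\Lambda\|\bigr)\leq C\,.
\ee
Define $u^\Phi\in\fh$ by $\ip{f}{u^\Phi}=\ip{\Phi}{a(f)\psi}$. Lemma~\ref{lem:spec}(b) and \eqref{rho} for $\Lambda=\infty$ show that $u^\Phi$ has boundary values, with
\be\label{IBCS}
\Gamma_0u^\Phi=\ip{\Phi}{S\psi}\,.
\ee
Moreover, $\rho_\Lambda\to\rho_\infty$ pointwise, and $|\rho_\Lambda|\leq C(1+\|a(E)\eta\|)$. The tails of $\int|\rho_\Lambda|\,d\mu$ are uniformly small by \eqref{rho}, because $W\to\infty$. Hence
\[
\ip{\Phi}{(a(v_\Lambda)+e_\Lambda S)\psi^\Lambda}\longrightarrow\ip{\Phi}{S\psi}M(z)+\int\rho_\infty\,d\mu=\Gamma_1u^\Phi.
\]
We apply this with $S\Phi$ in place of $\Phi$ and use $H_\Lambda\psi^\Lambda\to H\psi$. This gives
\be\label{HactS}
\ip{\Phi}{H\psi}=\ip{L\Phi}{\psi}+\lim_{\Lambda\to\infty}\ip{a(v_\Lambda)\Phi}{S\psi}+\Gamma_1u^{S\Phi}.
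\ee

\emph{Step 5: Specialization.} Note that $A_\Lambda=(-1)^\Num a(v_\Lambda)$. For $N=\infty$ take $d=1$ and $\sg=g$. Then $\psi_\Phi=u^{(-1)^\Num\Phi}$, and \eqref{IBCS}, \eqref{HactS} become \eqref{IBC}, \eqref{Hact}.

For $N<\infty$ let the source count the emitted particles. Take an orthonormal basis $|0\rangle,\dots,|N\rangle$, with $\sg|n\rangle=g|n+1\rangle$ for $n<N$ and $\sg|N\rangle=0$. The subspace $\bigoplus_n|n\rangle\otimes S_-\fh^{\otimes n}\cong\Fock_N$ lies in $\Hilbert_1$ and reduces every $H_\Lambda$, hence also $H$. On it, $H_\Lambda$ is \eqref{cutoff}. For $\psi$ in this subspace, $\psi_\Phi=u^{\Phi'}$ with $\Phi'=(-1)^n|n+1\rangle\otimes\Phi$, and $S(|n\rangle\otimes\Phi)=g\Phi'$. So \eqref{IBC} and \eqref{Hact} hold on the entire domain of the restriction of $H$, which we call $H^{[N]}$.

\emph{Step 6: The domain for $N<\infty$.} Let $\hat H^{[N]}\supset H^{[N]}$ be the operator defined by \eqref{Hact} on the domain described in the theorem. We show $\hat H^{[N]}=H^{[N]}$ by induction; both are $0$ for $N=0$. This implies uniqueness, since any IBC Hamiltonian agrees with $\hat H^{[N]}$ on a core.

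Write $K=H^{[N-1]}$, $z=iy$, and, in this step, $S=g(-1)^\Num P_{<N}$. Suppose that $(\hat H^{[N]}-z)\psi\in\CCC\Omega$. By Lemma~\ref{lem:remove} and the induction hypothesis,
\[
(K-z)a(f)\psi+a(hf)\psi=-\overline{\Gamma_1f}\,S\psi\qquad(f\in D(h)).
\]
In a spectral representation of $h$, this says that $a(f)\psi=0$ for $f\perp\fk$ and that $a(E)\psi=-(K+E-z)^{-1}S\psi$. Since $\int\|a(E)\psi\|^2d\mu<\infty$, Lemma~\ref{lem:spec}(a) gives $S\psi\in D(\jb{K}^{\nu_0})$.

By \eqref{Holder} and \eqref{frac}, $\|\jb{K+E}^\nu\chi\|\asymp\|\jb{L+E}^\nu\chi\|$ on $\Fock_{N-1}$, uniformly in $E$. Also, since $2\nu+2\nu_0<1$,
\[
\int\frac{\jb{x+E}^{2\nu}}{(x+E)^2+y^2}\,d\mu(E)\leq\epsilon_y\jb{x}^{2\nu_0}\,,\qquad\epsilon_y\to0\text{ as }y\to\infty.
\]
If $\psi^{(0)}=0$, it follows that
\[
\|\jb{L}^\nu\psi\|^2\leq\int\|\jb{L+E}^\nu a(E)\psi\|^2d\mu\leq C\epsilon_y\|\jb{K}^{\nu_0}S\psi\|^2\leq C'\epsilon_y\|\jb{L}^\nu\psi\|^2.
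\]
The third expression is finite, so $\psi=0$ once $y$ is large.

For such $y$, the solutions of $(\hat H^{[N]}-z)\psi\in\CCC\Omega$ thus form a space of dimension at most one. It is spanned by $(H^{[N]}-z)^{-1}\Omega$. Hence $\hat H^{[N]}-z$ is injective. As $H^{[N]}-z$ is surjective, the two operators coincide.
\end{proof}

\subsection{Bosons}

\begin{proof}[Proof of Theorem~\ref{thm:bose}]
The set $\{f\in\fd:\Gamma_0f=g\}$ is dense in $\fh$, so $D_0$ is dense. For $\psi=\varepsilon(f)$ we have $\psi_\Phi=\ip{\Phi}{\psi}f$, which gives condition 1. By \eqref{Green}, the vector \eqref{Hbose} satisfies \eqref{Hact}. As the right side of \eqref{Hact} is linear in $\psi$, the operator $H$ is well defined on $D_0$. Condition 3 holds because, for $N=\infty$, the $\varepsilon(f)$ are eigenvectors of the annihilation operators. Finally,
\be\label{sym}
\ip{\varepsilon(f')}{H\varepsilon(f)}=\bigl(\ip{f'}{H_1f}+\bar g\,\Gamma_1f\bigr)\sum_{n<N}\frac{\ip{f'}{f}^n}{n!}\,,
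\ee
so $H$ is symmetric by \eqref{Green}.

Let $\fe=\{(s,f)\in\CCC\oplus\fd:\Gamma_0f=gs\}$. For $\xi=(s,f)\in\CCC\oplus\fh$ put $\xi_t=(s,f_t)$, where
\[
f_t=e^{-ith}f+gs\,p_t\,,\qquad p_t\in\fk,\quad\hat p_t(E)=\frac{e^{-itE}-1}{E}\,.
\]
This is a strongly continuous group with $\|\xi_t\|\leq C\jb{t}\|\xi\|$. Subtracting $\gamma G_i$, we see that $f\in\fk$ lies in $\fd$ with $\Gamma_0f=\gamma$ if and only if $E\hat f+\gamma\in L^2(\mu)$; this function is then the transform of $H_1f$. So the group preserves $\fe$, and on $\fe$ we have $i\dot f_t=H_1f_t=e^{-ith}H_1f$. In particular, $\Gamma_1f_t$ is continuous and $O(\jb{t})$.

\emph{The case $N=\infty$.} For $s=1$, the vectors $\Psi_t=\exp(-i\bar g\int_0^t\Gamma_1f_{t'}\,dt')\,\varepsilon(f_t)\in D_0$ solve $i\dot\Psi_t=H\Psi_t$. They have constant norm because $H$ is symmetric. If $H^*\chi=\pm i\chi$, then $\ip{\chi}{\Psi_t}=e^{\mp t}\ip{\chi}{\Psi_0}$ is bounded on $\RRR$. So $\chi\perp D_0$, and $\chi=0$.

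\emph{The case $N<\infty$.} Since $d\Gamma(m\beta)$ is bounded, and $D_0$ does not depend on $m$, we may assume $m=0$. We first show that there is a function $k$ with $\int e^{-|t|}|k(t)|\,dt<\infty$ and
\be\label{k}
\Gamma_1\int_{t_1}^{t_2}p_t\,dt=\int_{t_1}^{t_2}k(t)\,dt\,.
\ee
For $u\in\fd$, \eqref{M} gives $\Gamma_1u=\lim_\Lambda(\ip{v_\Lambda}{u}+e_\Lambda\Gamma_0u)$. The function $\int_{t_1}^{t_2}p_t\,dt$ lies in $\fd$ and has $\Gamma_0=t_2-t_1$. So the left side of \eqref{k} is the limit of $\int_{t_1}^{t_2}k_\Lambda\,dt$, where $k_\Lambda(t)=\ip{v_\Lambda}{p_t}+e_\Lambda$. Up to a term that is $O(\jb{t})$ and converges locally uniformly,
\[
k_\Lambda(t)=\int_{E_0<|E|\leq\Lambda}e^{-itE}\,\frac{w(E)}{E}\,dE\,.
\]
If $\nu_0<\frac14$, this converges in $L^2(\RRR)$. Otherwise, by Lemma~\ref{lem:spec}(c), it converges for $t\neq0$ and is bounded by $C|t|^{-2B}$. This proves \eqref{k}.

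For $\delta>0$ and $\lambda\geq1$, define a norm on $\fe$ by
\[
\tn{\xi}=\|\xi\|+\delta^{-1}\int_0^\infty e^{-\lambda t}|\Gamma_1f_t|\,dt\,.
\]
Then $\tn{\xi_t}\leq Ce^{\lambda t}\tn{\xi}$ for $t\geq0$. Here and below, $C$ is independent of $\delta$ and $\lambda$. The vector $o=(1,0)$ is not in $\fe$, but it is the limit in $\CCC\oplus\fh$ of $o^{\,\epsilon}=\epsilon^{-1}\int_0^\epsilon o_t\,dt\in\fe$. By \eqref{k}, given $\delta$, we can choose $\lambda$ so large that
\be\label{o}
\limsup_{\epsilon\searrow0}\tn{o^{\,\epsilon}}\leq1+\delta^{-1}|g|\int_0^\infty e^{-\lambda t}|k(t)|\,dt\leq2\,.
\ee

Let $\cE$ be the bounded symmetric $N$-linear map from $\CCC\oplus\fh$ to $\Fock_N$ with $\cE(\xi^N)=s^N\varepsilon(f/s)$, where exponents denote repeated arguments. For $1\leq j\leq N$, the $n$-particle component of $s^{j-1}\cE(o^j,\xi^{N-j})$ is
\[
\binom{N-j}{n}\binom{N}{n}^{-1}s^{N-1-n}\,\frac{f^{\otimes n}}{\sqrt{n!}}\,.
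\]
These coefficients, for $0\leq n<N$, form an invertible triangular matrix. Hence there are constants $\gamma_j$ such that
\be\label{tri}
\cE'(\xi):=s^{N-1}P_{<N}\,\varepsilon(f/s)=\sum_{j=1}^N\gamma_j\,s^{j-1}\cE(o^j,\xi^{N-j})\,.
\ee

Suppose that $\chi$ is orthogonal to $(H-iN\lambda)D_0$. Put
\[
\mathsf M=\sup\bigl\{|\ip{\chi}{\cE(\xi^{(1)},\dots,\xi^{(N)})}|:\xi^{(j)}\in\fe,\ \tn{\xi^{(j)}}\leq1\bigr\}<\infty\,.
\]
Let $\xi\in\fe$ with $s\neq0$ and $\tn{\xi}\leq1$. By \eqref{Hbose},
\[
i\frac{d}{dt}\cE(\xi_t^N)=H\cE(\xi_t^N)-\bar g\,\Gamma_1f_t\,\cE'(\xi_t)\,.
\]
Pair this with $\chi$, multiply by $e^{-N\lambda t}$, and integrate over $t>0$. By \eqref{o} and \eqref{tri}, $|\ip{\chi}{\cE'(\xi_t)}|\leq C\mathsf Me^{(N-1)\lambda t}$. We obtain
\[
|\ip{\chi}{\cE(\xi^N)}|\leq C\mathsf M\int_0^\infty e^{-\lambda t}|\Gamma_1f_t|\,dt\leq C\delta\,\mathsf M\,.
\]
By continuity this also holds for $s=0$, and polarization gives $\mathsf M\leq C'\delta\,\mathsf M$. For small $\delta$ we conclude that $\mathsf M=0$, so $\chi=0$. The same argument for negative times shows that $(H+iN\lambda)D_0$ is dense for large $\lambda$. Thus $H$ is essentially self-adjoint.
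\end{proof}

\subsection{The Exceptional Case}

In this subsection, $\chi\in C_c^\infty((1,2))$ is non-negative with $\int\chi(x)\,dx/x=1$. For a function $\Xi$ of two energies put
\[
\mathcal I_\Lambda\Xi=\int_0^1\!\int\chi(E/\Lambda)\,\Xi(E,\omega-E)\,dE\,d\omega\,.
\]
Let $\Sigma_\Lambda=\{(E,E'):\Lambda\leq E\leq2\Lambda,\ 0\leq E+E'\leq1\}$. For an exceptional IBC and large $\Lambda$, Lemma~\ref{lem:spec}(a) and the Cauchy--Schwarz inequality give
\be\label{CS}
\|\mathcal I_\Lambda\Xi\|^2\leq C\Lambda^{1-4B}\iint_{\Sigma_\Lambda}\|\Xi\|^2d\mu\,d\mu\leq C\iint_{\Sigma_\Lambda}\|\Xi\|^2d\mu\,d\mu\,.
\ee
This is where $B\geq\frac14$ enters.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
The hypotheses do not depend on $m$, so let $m=0$. Fix a test function $\Phi$ with $N-2$ factors in $C_c^\infty(\Q_1)$. Let $u\in\fk$ be the component of $\psi_\Phi$. Let $\psi_2\in\fk\otimes\fk$ be obtained by contracting the first $N-2$ variables of $\psi^{(N)}$ with $\Phi$ and projecting the last two onto $\fk$. The distribution $\eta_2=(\tau\otimes1+1\otimes\tau)\psi_2$ on $(0,\infty)^2$ is square integrable. Both $\psi_2$ and $\eta_2$ are antisymmetric.

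For $f\in C_c^\infty((0,\infty),\CCC^2)$, the contraction of the first variable of $\psi_2$ with $f$ lies in $\fd$. By \eqref{IBC2} for $S_-(\Phi\otimes f)$, its boundary value $\Gamma_0$ is $g'\ip{f}{u}$, where $g'=g/\sqrt{N(N-1)}$. So \eqref{Green} gives, for $f'\in D(h)\cap\fk$,
\be\label{two}
\ip{f\otimes f'}{\eta_2}-\ip{hf\otimes f'+f\otimes hf'}{\psi_2}=g'\bigl(\overline{\Gamma_1f'}\ip{f}{u}-\overline{\Gamma_1f}\ip{f'}{u}\bigr),
\ee
where $\Gamma_1f=0$. By closure, \eqref{two} holds for all $f$ in the hyperplane $\Gamma_1f=0$ of $D(h)\cap\fk$. Both sides are antisymmetric forms in $(f,f')$, so it holds for all $f,f'\in D(h)\cap\fk$. Therefore
\[
\hat\eta_2(E,E')-(E+E')\hat\psi_2(E,E')=g'\,\Xi(E,E')\,,\qquad\Xi(E,E'):=\hat u(E)-\hat u(E')\,.
\]
In particular, $\Xi$ is square integrable on the strip $0\leq E+E'\leq1$. By \eqref{CS}, $\mathcal I_\Lambda\Xi\to0$.

We now compute this limit from the IBC. Put $\gamma=g\ip{\Phi}{\psi}$. By \eqref{IBC2}, $u=\gamma G_i+u_0$ with $u_0\in L^2$ and $u_0(r)=o(r^{-B})$. Since $\hat G_i=1/(i-E)$, the term $\gamma G_i$ contributes $-2\gamma$ to $\lim\mathcal I_\Lambda\Xi$.

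It remains to show that $u_0$ contributes $0$. Replacing $\hat u_0(\omega-E)$ by $\hat u_0(-E)$ amounts to changing $\chi(E/\Lambda)$ by $O(1/\Lambda)$, so it costs $O(\Lambda^{-1/2})\|u_0\|$. By Lemma~\ref{lem:spec}(c),
\begin{align*}
\int\chi(E/\Lambda)\,\hat u_0(\pm E)\,dE&=\Lambda^{1-B}\int_0^\infty\Theta_\pm(\Lambda r)\cdot u_0(r)\,dr\,,\\
\Theta_\pm(s)&:=\int\chi(x)\,x^{-B}\phi_{\pm1}(xs)\,dx\,.
\end{align*}
By \eqref{ODE}, $\phi_{\pm1}(s)=\mp J\phi_{\pm1}'(s)+O(1/s)$. So one integration by parts gives $|\Theta_\pm(s)|\leq C/(1+s)$. Given $\epsilon>0$, choose $r_0$ such that $|u_0|\leq\epsilon r^{-B}$ on $(0,r_0)$. This interval contributes at most $C\epsilon\int_0^\infty s^{-B}(1+s)^{-1}ds$. The interval $(r_0,\infty)$ contributes at most $C\Lambda^{-B}r_0^{-1/2}\|u_0\|$, which tends to $0$.

Hence $\gamma=0$. As $\Phi$ was arbitrary, $\psi^{(N-2)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
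If the IBC is not exceptional, existence was shown in Steps 1--3 of the proof of Theorem~\ref{thm:fermi}.

If $\sg^2=0$, then in a suitable orthonormal basis $\sg$ is a direct sum of a zero matrix and blocks $\left(\begin{smallmatrix}0&0\\g&0\end{smallmatrix}\right)$ with $g>0$. For the zero matrix take $H=L$. For a block, identify $\CCC^2\otimes\Fock_\infty$ with the fermionic Fock space over $\CCC\oplus\fh$ in such a way that $S=g\,a((1,0))$ and $a(f)=a((0,f))$. Let $K$ be the Hamiltonian of Theorem~\ref{thm:bose} for $N=1$, which acts in $\CCC\oplus\fh$. For $f\in D(h)$ we have $K(0,f)=(\bar g\,\Gamma_1f,hf)$. So $H=d\Gamma(K)$ satisfies \eqref{comm}.

Conversely, let the IBC be exceptional and let $H$ satisfy \eqref{comm}. Let $\eta\in\Hilbert_1$ be such that $a(E)\eta=0$ for large $|E|$. Put $z=i$ and $\psi=R(z)\eta$. Such $\psi$ are dense. For large $|E|$, \eqref{pullz} gives
\[
a(E)\psi=-R(z-E)S\psi\,,\qquad\text{hence}\qquad a(E)S\psi=SR(z-E)S\psi\,.
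\]
We apply \eqref{pullz} again, now to the vector $S\psi$. For large $|E|$ and $|E'|$ this yields
\be\label{Xi}
\Xi(E,E'):=a(E')a(E)\psi=R(z-E-E')\,S\,\bigl[R(z-E)-R(z-E')\bigr]S\psi\,.
\ee

Let $\Pi_\Lambda$ project onto the states with no particle in $\fk$ of energy $\Lambda/2\leq|E|\leq3\Lambda$. Then $\Pi_\Lambda\to1$ strongly. Let $(f_j)$ and $(f'_l)$ be orthonormal bases of the spectral subspaces of $h|_\fk$ for $[\Lambda/2,3\Lambda]$ and $[-3\Lambda,-\Lambda/2]$. The operators $a^*(f_j)a^*(f'_l)\Pi_\Lambda$ are partial isometries. Their ranges are orthogonal to each other and to the range of $\Pi_\Lambda$. So by Bessel's inequality,
\[
\iint_{\Sigma_\Lambda}\|\Pi_\Lambda\Xi\|^2d\mu\,d\mu\leq\sum_{j,l}\|\Pi_\Lambda a(f'_l)a(f_j)\psi\|^2\leq\|(1-\Pi_\Lambda)\psi\|^2\longrightarrow0\,.
\]
By \eqref{CS}, $\Pi_\Lambda\mathcal I_\Lambda\Xi\to0$.

On the other hand, \eqref{Xi} gives $\mathcal I_\Lambda\Xi=\int_0^1R(z-\omega)\,S\,b_{\Lambda,\omega}(H)\,S\psi\,d\omega$ with
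\[
b_{\Lambda,\omega}(\lambda)=\int\chi(x)\Bigl[\frac1{x+(\lambda-z)/\Lambda}+\frac1{x-(\lambda+\omega-z)/\Lambda}\Bigr]dx\,.
\]
The Cauchy transform of $\chi$ is bounded on $\CCC\setminus\RRR$. So the functions $b_{\Lambda,\omega}$ are uniformly bounded, and they converge pointwise to $2$. Thus, in norm,
\[
\mathcal I_\Lambda\Xi\longrightarrow2\int_0^1R(z-\omega)\,d\omega\;S^2\psi\,.
\]
Since $\Pi_\Lambda\to1$ strongly, this limit must vanish. The operator $\int_0^1R(z-\omega)\,d\omega$ is a function of $H$ with positive imaginary part, so it is injective. Hence $S^2\psi=0$ on a dense set, and $\sg^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first fermions with $N\geq2$ and an exceptional IBC, and suppose that $H$ is an IBC Hamiltonian. If $N<\infty$, every $\psi\in D_0$ satisfies the hypotheses of Theorem~\ref{thm:nogo}. So $D_0$ is not dense, which is impossible. If $N=\infty$, Lemma~\ref{lem:remove} and condition 3 give the identity in \eqref{comm} on $D_0$, with $d=1$ and $\sg=g$. By closure, \eqref{comm} holds on $D(H)$. This contradicts Theorem~\ref{thm:source}.

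In all other cases, existence follows from Theorems~\ref{thm:fermi} and~\ref{thm:bose}; for $N=1$ the statistics plays no role. Suppose that the Hamiltonian so obtained commutes with $P_{<n}$. In Theorem~\ref{thm:fermi}, the core $D_0$ is then invariant under $P_{<n}$. The IBC for $P_{<n}\psi$ forces $\psi^{(n-1)}=0$ for all $\psi\in D_0$, contradicting density. In Theorem~\ref{thm:bose}, $\ip{P_{<n}\varepsilon(f)}{H\varepsilon(f)}$ would be real. But by \eqref{Hbose} and \eqref{Green}, its imaginary part is
\[
\Im(\bar g\,\Gamma_1f)\,\frac{\|f\|^{2(n-1)}}{(n-1)!}\,,
\]
which is nonzero for suitable $f$.
\end{proof}

\end{document}
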